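\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cycles of Linear Length Are Ramsey Good for All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle $C_n$ is \emph{$H$-good} if the Ramsey number $R(C_n,H)$ equals $(\chi(H)-1)(n-1)+\sigma(H)$, where $\sigma(H)$ is the least size of a color class in a proper $\chi(H)$-coloring of $H$. Burr (1981) proved that all sufficiently long cycles are $H$-good, and the problem is to decide how long they have to be.

We prove that $n\ge c|H|$ suffices for an absolute constant $c$. This removes the factor $\log^4\chi(H)$ from the bound of Haslegrave, Hyde, Kim, and Liu. In fact, $|H|$ can be replaced by $\alpha(H)+\log\chi(H)$. For every complete $k$-partite graph $H$ we determine the answer up to an absolute constant factor: if the largest part has $M$ vertices, then cycles become $H$-good at a length of order $M+\log k/\log(2+k\log k/|H|)$. Up to the values of the constants, this contains both the theorem of Keevash, Long, and Skokan on cliques and the theorem of Pokrovskiy and Sudakov on graphs with large color classes. In the tight case of the proof, we discard a small exceptional set and obtain the cycle as a spanning subgraph of an $(n,d)$-expander in the sense of Johannsen, Krivelevich, and Samotij.
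\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $R(F,H)$ is the least $N$ such that every $N$-vertex graph contains $F$ or has $H$ in its complement. Let $\sigma(H)$ be the least size of a color class in a proper coloring of $H$ with $\chi(H)$ colors. If $F$ is connected and has $n\ge\sigma(H)$ vertices, then the disjoint union of $\chi(H)-1$ cliques of order $n-1$ and one clique of order $\sigma(H)-1$ shows that
\begin{equation}\label{eq:burr}
R(F,H)\ge(\chi(H)-1)(n-1)+\sigma(H).
\end{equation}
The graph $F$ is called \emph{$H$-good} if the two sides are equal. The bound is due to Burr~\cite{Bu}, who also proved that for every $H$ all sufficiently long cycles are $H$-good. We may therefore define $n_0(H)$ as the least integer $n_0\ge3$ such that $C_n$ is $H$-good for all $n\ge n_0$. Our subject is the size of $n_0(H)$.

The case of cliques was studied first. Bondy and Erd\H{o}s~\cite{BE} proved a quadratic bound on $n_0(K_k)$. Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS} conjectured that $n_0(K_k)\le k$ for $k\ge4$, and Nikiforov~\cite{Ni} obtained the bound $4k+2$. Keevash, Long, and Skokan~\cite{KLS} then showed that $n_0(K_k)$ has order $\log k/\log\log k$.

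For general graphs, Allen, Brightwell, and Skokan~\cite{ABS} conjectured that paths and cycles on $n\ge\chi(H)|H|$ vertices are $H$-good. Pokrovskiy and Sudakov proved that for paths $n\ge4|H|$ is enough~\cite{PSp}. For cycles, they showed in~\cite{PSc} that $n\ge10^{60}m_k$ is enough if $H$ is complete multipartite with parts of sizes $m_1\le\dots\le m_k$ satisfying $m_i\ge i^{22}$. This gives a linear bound on $n_0(H)$ when $\sigma(H)\ge\chi(H)^{22}$. The strongest bound known to us without such a restriction is $n_0(H)=O(|H|\log^4\chi(H))$, due to Haslegrave, Hyde, Kim, and Liu~\cite{HHKL}. These papers leave open whether $n_0(H)=O(|H|)$ for all $H$. They also leave open the true order of $n_0(H)$ between the two extremes of cliques and graphs with large parts. We answer the first question for all graphs and the second for all complete multipartite graphs.

A difficulty in proving equality in~\eqref{eq:burr} is that the part of the host graph which contains the cycle may have no vertex to spare. Johannsen, Krivelevich, and Samotij~\cite{JKS} met the same difficulty when embedding spanning trees. Their idea was to derive the spanning structure from two deterministic conditions, namely that small sets expand and that large sets are joined by an edge, and to use the second condition to confine the vertices that expand badly to a small exceptional set. We carry this idea over to the Ramsey problem. Here only constant expansion is available, so we replace the Hamiltonicity theorem of~\cite{HKS}, on which they relied, by that of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS}.

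Most of our work goes into locating the expander. We follow the plan of~\cite{KLS}: cover almost all vertices by flexible pieces, called hubs, and study the connections between them. The hubs of~\cite{KLS} are dense, whereas our host graph may have bounded degree. We therefore need a different kind of hub and different proofs that hubs exist and are flexible.

\subsection{Outline}
Section~\ref{sec:results} states the results. Section~\ref{sec:exp} treats expanders and Section~\ref{sec:hubs} treats hubs. In Section~\ref{sec:cycles} we combine the two to find cycles of a prescribed length. The bounds on $n_0(H)$ are derived in Section~\ref{sec:ramsey}.

\subsection{Notation}
Logarithms are natural. We write $|G|$ for the number of vertices of a graph $G$ and $\alpha(G)$ for its independence number. For $X\subseteq V(G)$, the \emph{closed} neighborhood $\Gamma_G(X)$ consists of $X$ and all vertices with a neighbor in $X$. A vertex set is often identified with the subgraph it induces. An \emph{$A$--$B$ path} has one end in $A$, the other in $B$, and no further vertex in $A\cup B$. In a rooted tree, each vertex counts as its own descendant. Recall that every edge of a graph joins an ancestor and a descendant in any depth-first search forest.

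Two vertex sets are \emph{separated} if they are disjoint and no edge joins them. We let $\alpha_m(W)$ be the largest number of pairwise separated $m$-element subsets of $W$. Thus, the complement of $G$ contains $K_{m_1,\dots,m_k}$ if and only if $G$ has pairwise separated sets of sizes $m_1,\dots,m_k$.

\section{Our Results}\label{sec:results}

\subsection{Ramsey Goodness of Cycles}
For $H=K_{m_1,\dots,m_k}$ with $k\ge2$ and $1\le m_1\le\dots\le m_k$, let
\[
\theta(H):=m_k+\frac{\log k}{\log\big(2+k\log k/|H|\big)}.
\]

\begin{theorem}[Ramsey Goodness]\label{thm:main}
For some absolute constant $c$, every $H=K_{m_1,\dots,m_k}$ as above and every $n\ge c\,\theta(H)$ satisfy
\[
R(C_n,H)=(k-1)(n-1)+m_1.
\]
\end{theorem}

Every graph $H$ with an edge is contained in some $H'=K_{m_1,\dots,m_k}$ with $k=\chi(H)$, $m_1=\sigma(H)$, and $m_k\le\alpha(H)$. Since $\theta(H')\le m_k+2\log k$, Theorem~\ref{thm:main} and~\eqref{eq:burr} give the linear bound.

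\begin{corollary}\label{cor:linear}
Let $H$ be any graph with at least one edge. Then $C_n$ is $H$-good for all $n\ge c\,(\alpha(H)+2\log\chi(H))$, and in particular for all $n\ge3c|H|$.
\end{corollary}

\subsection{Lower Bound Constructions}
Both terms of $\theta(H)$ are needed, whatever the sizes of the parts.

\begin{theorem}\label{thm:lower}
Every complete multipartite graph $H$ with at least two parts satisfies $n_0(H)\ge\theta(H)/21$.
\end{theorem}

Hence $n_0(H)$ has order $\theta(H)$. For example, suppose that all $k$ parts have size $m$. The order is $\log k/\log\log k$ for $m=1$, as in~\cite{KLS}. It is $m$ for all $m\ge\log k$, whereas~\cite{PSc} requires $m\ge k^{22}$. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:ramsey}.

\subsection{Cycles of Prescribed Length}
We deduce Theorem~\ref{thm:main} from a statement about a single graph, proved in Section~\ref{sec:cycles}.

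\begin{theorem}[Prescribed Length]\label{thm:cycle}
For some absolute constant $c_0$ the following is true. Let $m\le M$ and $n\le N$ be positive integers with $n\ge c_0M$ and $N\le(n/m)^{n/c_0}$. Let $G$ be an $N$-vertex graph such that
\begin{itemize}
\item[\rm(G1)] $|\Gamma_G(S)|\ge n$ for every set $S$ of $M$ vertices, and
\item[\rm(G2)] $\alpha_m(G)\le8N/n$.
\end{itemize}
Then $G$ contains $C_n$.
\end{theorem}

\section{Properties of $(n,d)$-Expanders}\label{sec:exp}

We use the definition from~\cite{JKS}.

\begin{definition}[$(n,d)$-expander]
An $n$-vertex graph $F$ is an \emph{$(n,d)$-expander} if
\begin{itemize}
\item[(E1)] $|\Gamma_F(X)\setminus X|\ge d|X|$ whenever $|X|<n/(2d)$, and
\item[(E2)] no two sets of at least $n/(2d)$ vertices are separated.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{DMMPS}]\label{thm:ham}
There is an integer $d_0\ge2$ such that every $(n,d_0)$-expander with $n\ge3$ has a Hamilton cycle.
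\end{theorem}

We fix $d_0$ and put $\gamma:=1/(100(d_0+1))$. The next lemma is standard. It plays the role that the lemma on small exceptional sets plays in~\cite{JKS}.

\begin{lemma}[Exceptional Set]\label{lem:exc}
Let $d,s$ be positive integers and let $F$ be a graph with $|\Gamma_F(A)|>2ds$ for all $s$-element sets $A$. Then there is a set $X$ with $|X|<s$ and $|\Gamma_F(X)|\le ds$ such that $|\Gamma_{F-X}(A)|\ge d|A|$ for all $A\subseteq V(F)\setminus X$ with $|A|\le s$.
\end{lemma}

\begin{proof}
Take a largest set $X$, possibly empty, with $|X|\le2s$ and $|\Gamma_F(X)|\le d|X|$. The assumption forces $|X|<s$. If $A$ violated the conclusion, then $X\cup A$ would be a larger such set.
\end{proof}

We now show that a set of about $n$ vertices with few outside neighbors yields an expander on exactly $n$ vertices. The argument with tight sets is borrowed from Friedman and Pippenger~\cite{FP}.

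\begin{lemma}[Exact Expander]\label{lem:exact}
Let $1\le M\le\gamma n$ and let $G$ satisfy {\rm(G1)}. Suppose that some vertex set $Z$ has $|Z|\ge(1-\gamma)n$ and $|\Gamma_G(Z)|\le(1+2\gamma)n$. Then $G$ contains an $(n,d_0)$-expander, and hence $C_n$.
\end{lemma}

\begin{proof}
Let $F:=G[\Gamma_G(Z)]$, $d:=d_0+1$, and $s:=\lceil4\gamma n\rceil\le n/(20d)$. Every set $A$ of $s$ vertices of $F$ has at least $\gamma n\ge M$ vertices in $Z$, so $|\Gamma_F(A)|\ge n$ by (G1). As $|F|<n+s$, no two $s$-element sets of $F$ are separated.

Let $X$ be given by Lemma~\ref{lem:exc}. Since $|\Gamma_F(X)|\le n/20$, we can choose $M$ vertices in $Z\setminus\Gamma_F(X)$. Their closed neighborhood in $G$ lies in $F-X$, so $|F-X|\ge n$. Thus $F':=F-X$ is an induced subgraph of $F$ with at least $n$ vertices such that
\begin{equation}\label{eq:expand}
|\Gamma_{F'}(A)|\ge d|A|\qquad\text{for all $A\subseteq V(F')$ with $|A|\le s$.}
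\end{equation}

We claim that from any such $F'$ with $|F'|>n$ we can delete a vertex and keep~\eqref{eq:expand}. Call $A$ \emph{tight} if $|A|\le s$ and equality holds in~\eqref{eq:expand}. If $A$ and $B$ are tight, then
\[
|\Gamma_{F'}(A\cup B)|\le|\Gamma_{F'}(A)|+|\Gamma_{F'}(B)|-|\Gamma_{F'}(A\cap B)|\le d|A\cup B|\le 2ds.
\]
The closed neighborhood in $F'$ of any $s$ vertices has more than $n-s>2ds$ vertices. Hence $|A\cup B|<s$, and $A\cup B$ is tight. So the union $A^*$ of all tight sets is tight, and there is a vertex $v$ of $F'$ outside $\Gamma_{F'}(A^*)$. Deleting $v$ does not affect the neighborhoods of tight sets and shrinks all others by at most one. This proves the claim.

We may therefore assume that $|F'|=n$. Condition (E2) holds because $s\le n/(2d_0)$. Condition (E1) follows from~\eqref{eq:expand} for sets of size at most $s$. A set $A$ with $s<|A|<n/(2d_0)$ has at least $n-s-|A|\ge n/2\ge d_0|A|$ neighbors outside $A$.
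\end{proof}

\section{Properties of Hubs}\label{sec:hubs}

In this section and the next, $G,m,M,n,N$ satisfy the assumptions of Theorem~\ref{thm:cycle}. Put
\[
\lambda:=\lfloor(n/m)^{1/100}\rfloor,\qquad a:=\lambda^3,\qquad\kappa:=n/a,\qquad\omega:=\lambda^{10}m.
\]
By taking $c_0$ large, we may assume that $\lambda$ and $n/M$ exceed any given absolute constant, and that
\begin{equation}\label{eq:par}
n\ge\lambda^{100}m,\qquad\frac{\log N}{\log\lambda}\le\frac{200n}{c_0}\le\frac n{1000}.
\end{equation}

A \emph{cut} of a vertex set $Y$ is a set $S\subseteq Y$ such that $Y\setminus S$ is the union of two separated sets of at least $m$ vertices each.

\begin{definition}[Hub]
A set $Y\subseteq V(G)$ is a \emph{hub} if
\begin{itemize}
\item[(H1)] $5\kappa\le|Y|\le4n$ and $\alpha_m(Y)<a$,
\item[(H2)] $|\Gamma_Y(A)|\ge\lambda^4|A|$ for all $A\subseteq Y$ with $|A|\le m$, and
\item[(H3)] every cut of $Y$ has at least $\kappa$ vertices.
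\end{itemize}
\end{definition}

Sets of size less than $m$ can be merged greedily into groups of size between $m$ and $2m$. This gives the following fact, valid for every vertex set $W$.
\begin{itemize}
\item[$(*)$] Pairwise separated subsets of $W$, each of size less than $m$, have fewer than $2m(\alpha_m(W)+1)$ vertices in total.
\end{itemize}

\begin{lemma}\label{lem:basic}
Every hub $Y$ has the following properties.
\begin{enumerate}[\rm(i)]
\item Every $m$-element set $A\subseteq Y$ has $|\Gamma_Y(A)|\ge\kappa$, and $Y$ is $(2a+1)$-connected.
\item If $A,B,S\subseteq Y$ are disjoint, $|A|,|B|\ge m$, and $|S|<\kappa$, then $Y\setminus S$ contains an $A$--$B$ path with at most $2am$ vertices.
\item For every integer $s\ge m$, every $W\subseteq Y$ with $|W|\ge3as$ contains a path on $s$ vertices.
\item If $W\subseteq Y$ is connected, $|W|\ge3am$, and $z\in W$, then some $m$ vertices of $W$ have the same distance from $z$ in $G[W]$.
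\item $Y$ can be partitioned into at most $4a$ sets, called \emph{districts}, such that any two vertices of a district have distance at most $4\log n/\log\lambda$ in $G[Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Either $\Gamma_Y(A)\setminus A$ is a cut or $|\Gamma_Y(A)|>|Y|-m$. In both cases $|\Gamma_Y(A)|\ge\kappa$. After the deletion of at most $2a$ vertices from $Y$, every component has more than $m$ vertices by (H2). By (H3), there is only one component.

(ii) An $A$--$B$ path exists, as otherwise $S$ would be a cut. A shortest one is induced, and an induced path on $2am$ vertices contains $a$ pairwise separated $m$-element sets.

(iii) Suppose that there is no such path, and take a depth-first search forest of $W$. Call a vertex heavy if it has at least $m$ descendants. The heavy vertices without heavy children have pairwise separated sets of descendants, so there are fewer than $a$ of them. Their paths to the roots cover all heavy vertices, which therefore number fewer than $as$. The other vertices form pairwise separated subtrees of size less than $m$. By $(*)$, we get $|W|<as+2am\le3as$.

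(iv) Suppose that all distance layers have fewer than $m$ vertices. Go through the layers in order, alternately collecting a group of between $m$ and $2m$ vertices and skipping one layer. This produces $a$ pairwise separated groups, contrary to (H1).

(v) Let $r:=\lceil\log m/\log\lambda\rceil+1$, which is at most $\log n/\log\lambda$ by~\eqref{eq:par}. By (H2) and (i), every ball of radius $r$ in $Y$ has at least $\kappa$ vertices. So a maximal set of vertices at pairwise distance more than $2r$ has at most $4n/\kappa=4a$ elements. Assign each vertex of $Y$ to a nearest element of this set.
\end{proof}

\subsection{Paths of Prescribed Length}

We need the theorem of Gy\H{o}ri~\cite{Gy} and Lov\'asz~\cite{Lo}.

\begin{theorem}\label{thm:GL}
Let $v_1,\dots,v_q$ be distinct vertices of a $q$-connected graph $F$, and let $n_1,\dots,n_q$ be positive integers with sum $|F|$. Then $V(F)$ has a partition into connected sets $V_1,\dots,V_q$ with $v_i\in V_i$ and $|V_i|=n_i$.
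\end{theorem}

The proof of the next lemma has two ingredients. One is a gadget whose length can be adjusted; gadgets with this purpose, built differently, appear in~\cite{PSc,HHKL}. The other is the extension step of Chv\'atal and Erd\H{o}s~\cite{CE}, applied to segments in place of single vertices.

\begin{lemma}[Linking Lemma]\label{lem:link}
Let $Y$ be a hub, let $1\le j\le a$, and let $x_1,y_1,\dots,x_j,y_j\in Y$ be distinct. For every integer $\ell$ with $\omega\le\ell\le|Y|-\omega$, there are vertex-disjoint paths in $Y$ from $x_i$ to $y_i$, for $1\le i\le j$, with exactly $\ell$ vertices in total.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(i) and Theorem~\ref{thm:GL} with $q=2j+1$, the $2j$ given vertices lie in $2j$ disjoint connected $m$-element subsets of $Y$, one in each. We call these the \emph{terminal sets}. Let $s:=\lambda^4m$.

\emph{The gadget.} By Lemma~\ref{lem:basic}(iii), there are $5a$ disjoint paths on $2s$ vertices in $Y$ that avoid the terminal sets. Call the first half of each path its \emph{handle} and the second half its \emph{head}. Let $z_i$ be the first vertex of the $i$-th head. By Lemma~\ref{lem:basic}(iv), this head contains a set $L_i$ of $m$ vertices which have a common distance $b_i<s$ from $z_i$ in the graph induced by the head.

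The $5a$ sets $\Gamma_Y(L_i)$ have size at least $\kappa$, and $|Y|\le4a\kappa$. So the sizes of their pairwise intersections add up to at least $a\kappa$. After renumbering,
\[
|\Gamma_Y(L_1)\cap\Gamma_Y(L_2)|\ge\kappa/(13a)\ge\lambda^{93}m.
\]
We keep only the first two paths. By Lemma~\ref{lem:basic}(iii), this intersection contains a path $w_1\dots w_s$ avoiding them and the terminal sets. Let $\Omega$ consist of the two heads and $w_1,\dots,w_s$, and put $b:=b_1+b_2$. For each $1\le i\le s$, there is a path in $\Omega$ from $z_1$ to $z_2$ with exactly $b+i$ inner vertices. It runs from $z_1$ to a neighbor of $w_1$ in $L_1$, then along $w_1\dots w_i$, and then from a neighbor of $w_i$ in $L_2$ to $z_2$.

\emph{The initial paths.} Apply Lemma~\ref{lem:basic}(ii) $j+1$ times. Connect the terminal set of $x_1$ to the first $m$ vertices of the first handle, and that of $y_1$ to the first $m$ vertices of the second handle. For $i\ge2$, connect the terminal sets of $x_i$ and $y_i$. Each time, avoid all other vertices chosen so far; there are fewer than $\lambda^7m<\kappa$ of them. Now add an artificial edge $z_1z_2$. We obtain disjoint paths $P_1,\dots,P_j$ with the required ends such that
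\begin{equation}\label{eq:inv}
|P_1|\ge s,\quad\text{$P_1$ uses the artificial edge,}\quad\text{and the paths meet $\Omega$ only in $z_1,z_2$.}
\end{equation}
Let $\tau:=|P_1|+\dots+|P_j|$. At this point $\tau+b<\omega\le\ell$. If $\tau+b<\ell\le\tau+b+s$, we finish by replacing the artificial edge with a path in $\Omega$. It is thus enough to show the following: while $\tau<\ell$, we can lengthen $P_1$ by at least one and at most $s$ vertices, keeping its ends, its disjointness from $P_2,\dots,P_j$, and~\eqref{eq:inv}.

\emph{The extension step.} At least $\omega-3s\ge9a^2m$ vertices of $Y$ lie outside $\Omega$ and the paths. By Lemma~\ref{lem:basic}(iii), they contain a path $Q$ on $3am$ vertices. Choose segments $Q_1,\dots,Q_a$ of $Q$ with $m$ vertices each and with $2m$ vertices between consecutive segments.

For $i=1,\dots,a$ in turn, we find a path $R_i$ from $Q_i$ to a vertex $u_i$ of $P_1$. Call a vertex of $P_1$ \emph{admissible} if its distance along $P_1$ from each of $x_1,y_1,z_1,z_2,u_1,\dots,u_{i-1}$ exceeds $m$. At most $4am$ vertices of $P_1$ are inadmissible, so at least $m$ are admissible. Use Lemma~\ref{lem:basic}(ii) to connect $Q_i$ to the set of admissible vertices, avoiding the inadmissible vertices of $P_1$, the rest of $Q$, the set $\Omega$, and the paths $P_2,\dots,P_j,R_1,\dots,R_{i-1}$. The number of vertices avoided is less than $2\omega<\kappa$.

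Let $S_i$ be the set of the $m$ vertices following $u_i$ on $P_1$. These $a$ sets are disjoint and contain none of $z_1,z_2,u_1,\dots,u_a$. By (H1), there is an edge $vv'$ with $v\in S_i$ and $v'\in S_{i'}$, where $u_i$ precedes $u_{i'}$. The new path follows $P_1$ from $x_1$ to $u_i$, passes through $R_i$, $Q$, and $R_{i'}$ to $u_{i'}$, runs backwards along $P_1$ to $v$, crosses to $v'$, and follows $P_1$ to $y_1$. It still uses the artificial edge. It loses at most $2m-2$ vertices, and it gains at least $2m$ and at most $7am\le s$.
\end{proof}

\subsection{Finding Hubs}

For a vertex set $W$ with $|W|\ge m$, let $\rho(W):=|W|/\alpha_m(W)$.

\begin{lemma}[Averaging]\label{lem:avg}
Suppose that pairwise separated subsets $W_1,W_2,\dots$ of $W$ have total size at least $\beta|W|$, where $\beta\rho(W)\ge8m$. Then some $W_i$ has $|W_i|\ge m$ and $\rho(W_i)\ge\beta\rho(W)/2$.
\end{lemma}

\begin{proof}
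By $(*)$, the sets of size less than $m$ have total size at most $4m\alpha_m(W)\le\beta|W|/2$. The other sets have total size at least $\beta|W|/2$, and their values of $\alpha_m$ add up to at most $\alpha_m(W)$.
\end{proof}

The next lemma belongs to a line of results that begins with Bondy and Simonovits~\cite{BS}. It is a weak form of a lemma of Gao, Huo, and Ma~\cite{GHM}, and we include a proof.

\begin{lemma}\label{lem:period}
Let $\ell\ge2$ and let $F$ be a connected graph of minimum degree at least three that has a cycle of length at least $2\ell+3$. Let $f\colon V(F)\to\{0,1\}$ take equal values on the two ends of every path with $\ell$ edges. Then $f$ is constant or a proper coloring.
\end{lemma}

\begin{proof}
Let $C=v_0v_1\dots$ be such a cycle, indexed cyclically, so that $f(v_i)=f(v_{i+\ell})$ for all $i$. We claim that $f(v_{i-1})=f(v_{i+1})$. Let $u$ be a third neighbor of $v_i$. If $u\notin C$, then $f(u)=f(v_{i+\ell-1})=f(v_{i-1})$, and symmetrically $f(u)=f(v_{i+1})$. If $u\in C$, then $C-\{v_{i-1},v_i,v_{i+1}\}$ contains a path with $\ell-2$ edges that ends in $u$. It can be extended through $v_i$ to either of $v_{i-1}$ and $v_{i+1}$, and the claim follows.

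Thus $f$ is constant on $C$, or it alternates on $C$ and $\ell$ is even. Along any path, $f$ has period $\ell$. So $f$ is constant, respectively alternating, on every path that starts with $\ell$ consecutive vertices of $C$. Every edge of $F$ lies on such a path. Indeed, for a chord we use the longer arc between its ends, and for an edge with an end outside $C$ we use a shortest path from $C$ to that edge.
\end{proof}

As in~\cite{EFRS,KLS}, we look for structure inside a layer of a breadth-first search.

\begin{lemma}[Existence of Hubs]\label{lem:hub}
If $G$ has no $C_n$, then every $U\subseteq V(G)$ with $|U|\ge N/\lambda$ contains a hub.
\end{lemma}

\begin{proof}
By (G2), $\rho(U)\ge n/(8\lambda)$. We apply Lemma~\ref{lem:avg} three times. Its condition $\beta\rho(W)\ge8m$ always holds by~\eqref{eq:par}.

\emph{A layer.} Pick a vertex of $G[U]$ and let $B_i$ be the ball of radius $i$ around it in this graph. Let $r\ge0$ be minimal with $|B_{r+1}|\le\lambda|B_r|$. Then $r\le\log N/\log\lambda\le n/4$, and the layer at distance exactly $r$ has at least $|B_r|/2\ge|B_{r+1}|/(2\lambda)$ vertices. Record this layer, delete $B_{r+1}$, and repeat in the remaining graph until nothing is left. The recorded layers are pairwise separated and have total size at least $|U|/(2\lambda)$. So one of them, $L$, has $\rho(L)\ge n/(32\lambda^2)$.

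\emph{A subgraph without long cycles.} An independent subset of a set $W$ with $|W|\ge m$ has fewer than $m(\alpha_m(W)+1)\le2m|W|/\rho(W)$ vertices. Repeatedly delete vertices of degree at most two from $G[L]$. The deleted vertices induce a $3$-colorable graph, so there are at most $6m|L|/\rho(L)\le|L|/2$ of them. Hence some component $F$ of the rest has $\rho(F)\ge n/(128\lambda^2)$. It has minimum degree at least three, and the bound on independent sets shows that it is not bipartite.

Take a breadth-first search tree of the ball whose last layer is $L$. Let $z$ be the lowest common ancestor of $V(F)$, and suppose that it lies $h$ levels above $L$. Then $1\le h\le n/4$. Choose a child of $z$ that has a descendant in $F$, and let $f\colon V(F)\to\{0,1\}$ indicate the descendants of this child. The function $f$ is not constant. A path in $F$ with $n-2h$ edges and different values of $f$ at its ends would form a $C_n$ with the two tree paths to $z$. By Lemma~\ref{lem:period} with $\ell=n-2h$, all cycles in $F$ are shorter than $2n$.

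\emph{A small subset.} Take a depth-first search tree of $F$. The depths of adjacent vertices differ by less than $2n$. Divide the tree into bands of $2n$ consecutive levels, and keep either the even or the odd bands, whichever have more vertices. The kept bands are pairwise separated. In each of them, delete the vertices that have more than $4n$ descendants within the band. The lowest deleted vertices have disjoint sets of descendants, and each has at most $2n$ ancestors in the band, itself included. So at most half of the band is deleted. What remains is a family of pairwise separated subtrees with at most $4n$ vertices each and at least $|F|/4$ vertices in total. One of them, $Y_0$, satisfies
\[
|Y_0|\le4n,\qquad\rho(Y_0)\ge\frac n{1024\lambda^2}\ge8\kappa,\qquad\text{and hence}\qquad\alpha_m(Y_0)\le a/2.
\]

\emph{The hub.} Start with the single piece $Y_0$. As long as some piece has a cut of size less than $2\kappa$, delete the cut and replace the piece by its two sides. The pieces stay pairwise separated and have size at least $m$, so there are never more than $\alpha_m(Y_0)$ of them. At the end, the largest piece $Y_1$ has at least $\rho(Y_0)-2\kappa\ge6\kappa$ vertices and no cut of size less than $2\kappa$. As in Lemma~\ref{lem:basic}(i), every $m$-element set $A\subseteq Y_1$ has $|\Gamma_{Y_1}(A)|\ge2\kappa>2\lambda^4m$. Lemma~\ref{lem:exc} gives a set $X$ with $|X|<m$ such that $Y:=Y_1\setminus X$ satisfies (H2). Condition (H1) is clear. If $S$ is a cut of $Y$, then $S\cup X$ is a cut of $Y_1$, which gives (H3).
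\end{proof}

\section{Cycles of Prescribed Length}\label{sec:cycles}

We now prove Theorem~\ref{thm:cycle}. Suppose that $G$ has no $C_n$. Fix a maximal family of disjoint hubs; from now on, ``hub'' means a member of this family. There are at most $aN/n$ hubs. By Lemma~\ref{lem:hub}, the set $U$ of uncovered vertices has size less than $N/\lambda$.

\begin{definition}[Links and Clusters]
A \emph{link} between two distinct hubs is an edge joining them, or a path with two edges that joins them and has its middle vertex in $U$. Two hubs are \emph{tied} if there are $6a$ vertex-disjoint links between them. A \emph{cluster} is the union of the hubs in one component of the graph formed by the tied pairs. A cluster $Z$ is \emph{closed} if every matching between $Z$ and $V(G)\setminus Z$ has at most $\gamma|Z|/2$ edges.
\end{definition}

One of the following three cases occurs.

\paragraph{Case 1.} \emph{Some cluster has at least $(1+\gamma)n$ vertices.}
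There is room to spare, and we build the cycle by walking around a tree of hubs.

\paragraph{Case 2.} \emph{All clusters have fewer than $(1+\gamma)n$ vertices, and the closed clusters have at least $2M$ vertices in total.}
This is the tight case, in which we find an $(n,d_0)$-expander.

\paragraph{Case 3.} \emph{The closed clusters have fewer than $2M$ vertices in total.}
Many edges leave the clusters, and we find a short cycle through many hubs.

\medskip
In each case we obtain a $C_n$. The three propositions below therefore prove the theorem.

\begin{proposition}[Case 1]
In Case 1, $G$ contains $C_n$.
\end{proposition}

\begin{proof}
Any $a$ hubs have at least $5n$ vertices together. So there is a tree of tied pairs on at most $a$ hubs whose total size is at least $(1+\gamma)n$. Note that $a\omega+2a\le\gamma n$. If the tree is a single hub, apply Lemma~\ref{lem:link} with $\ell=n$ to the two ends of an edge of this hub.

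Otherwise, choose two links for each edge of the tree so that all chosen links are disjoint. This can be done greedily, since fewer than $6a$ vertices have been used at any time. Take an Euler tour of the tree with doubled edges. It groups the ends of the links in each hub $Y$ into at most $a$ pairs, one for each visit. Let $q\le2a$ be the number of middle vertices of the links. Choose integers $\ell_Y\in[\omega,|Y|-\omega]$ with sum $n-q$, and join the pairs in each $Y$ by Lemma~\ref{lem:link} with $\ell=\ell_Y$. The paths and the links form a $C_n$.
\end{proof}

\begin{proposition}[Case 2]
In Case 2, $G$ contains $C_n$.
\end{proposition}

\begin{proof}
For a closed cluster $Z$, let $Z'$ be the set of its vertices missed by a fixed maximum matching between $Z$ and $V(G)\setminus Z$. This matching covers all neighbors of $Z'$ outside $Z$. Therefore
\[
|Z'|\ge(1-\gamma/2)|Z|\qquad\text{and}\qquad|\Gamma_G(Z')|\le(1+\gamma/2)|Z|.
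\]
Suppose that all closed clusters have fewer than $2M$ vertices. Then some of them have total size between $2M$ and $4M$. The union of their sets $Z'$ has at least $M$ vertices and a closed neighborhood of size at most $8M<n$, contrary to (G1).

So some closed cluster $Z$ has $|Z|\ge2M$. Then $|Z'|\ge M$, and (G1) gives
\[
n\le|\Gamma_G(Z')|\le(1+\gamma/2)|Z|\le(1+2\gamma)n.
\]
It follows that $|Z'|\ge(1-\gamma)n$, and Lemma~\ref{lem:exact} applies to $Z'$.
\end{proof}

\begin{proposition}[Case 3]
In Case 3, $G$ contains $C_n$.
\end{proposition}

\begin{proof}
Partition every hub into districts as in Lemma~\ref{lem:basic}(v). Let $\mathcal L$ be a maximal family of vertex-disjoint links between hubs of different clusters. We first construct an auxiliary simple graph $J$ with at most $N$ vertices and at least $n^{1/3}|J|>0$ edges.

\emph{Suppose that $|\mathcal L|\ge N/\sqrt n$.} Select one district in each hub, uniformly and independently, and keep the links of $\mathcal L$ that have both ends in selected districts. For some selection, at least $|\mathcal L|/(16a^2)$ links are kept. The vertices of $J$ are the hubs, and two hubs are adjacent if a kept link joins them. Hubs of different clusters are not tied, so fewer than $6a$ links give the same edge. Since $a\le n^{0.03}$,
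\[
\frac{|E(J)|}{|J|}\ge\frac{N}{96a^3\sqrt n}\cdot\frac n{aN}\ge n^{1/3}.
\]

\emph{Suppose that $|\mathcal L|<N/\sqrt n$.} The set $W$ of vertices on the links of $\mathcal L$ then has size less than $3N/\sqrt n$. The clusters that are not closed cover at least $N-N/\lambda-2M\ge N/2$ vertices. For each such cluster $Z$, take a maximum matching between $Z$ and $V(G)\setminus Z$ and direct its edges away from $Z$. This gives at least $\gamma N/4$ arcs. Their tails are distinct, and arcs with a common head come from different clusters.

Consider the arcs with both ends outside $W$. By the maximality of $\mathcal L$, their heads lie in $U$ and are distinct. So there are at most $N/\lambda$ of them. At most $|W|$ arcs have their tail in $W$. Hence at least $\gamma N/8$ arcs have their head in $W$.

Declare each hub \emph{active} with probability $1/2$ and select a uniformly random district in it, all independently. Let $W'$ be the set of vertices of $W$ outside the active hubs. Keep an arc if its head is in $W'$ and its tail is in the selected district of an active hub. An arc with head in $W$ is kept with probability at least $1/(16a)$, so for some outcome at least $\gamma N/(128a)$ arcs are kept. They define a bipartite graph $J$ between the active hubs and $W'$, in which different arcs give different edges. As $|J|\le aN/n+|W|\le4N/\sqrt n$,
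\[
\frac{|E(J)|}{|J|}\ge\frac{\gamma\sqrt n}{512a}\ge n^{1/3}.
\]

In both constructions, a cycle of length $q$ in $J$ yields a cyclic sequence of at least $q/2$ and at most $q$ distinct hubs. Consecutive hubs are joined by paths with at most two edges. These paths are pairwise disjoint, their middle vertices lie outside the hubs of the sequence, and the two path ends in each hub lie in one district.

\emph{A short cycle in $J$.} Pass to a subgraph of $J$ with minimum degree at least $n^{1/3}$, and let $B_i$ be the ball of radius $i$ around one of its vertices. Let $r\ge1$ be minimal with $|B_r|\le n^{1/6}|B_{r-1}|$. Then $r\le1+6\log N/\log n\le7\log N/\log n$. The graph induced by $B_r$ has diameter at most $2r$ and average degree at least $n^{1/6}\ge4a$. So it has a cycle of length at least $2a$. Let $C$ be a shortest such cycle.

We claim that $|C|\le4a+4r$. Otherwise, two opposite vertices of $C$ are closer in $B_r$ than on $C$. Hence there is a path which meets $C$ only in its two ends and is shorter than both arcs of $C$ between them. With the longer arc, it forms a cycle of length less than $|C|$ and more than $|C|/2\ge2a$, a contradiction.

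\emph{The cycle in $G$.} The cycle $C$ yields a sequence of at least $a$ hubs. Set $a$ of them aside. In each of the others, join the two path ends by a shortest path inside the hub. By Lemma~\ref{lem:basic}(v) and~\eqref{eq:par}, the number of vertices now used outside the $a$ reserved hubs is at most
\[
(4a+4r)\cdot\frac{5\log n}{\log\lambda}\le20a\log n+140\,\frac{\log N}{\log\lambda}\le\frac n2.
\]
By Lemma~\ref{lem:link}, the path ends in the reserved hubs can be joined using any total number of vertices between $a\omega\le n/2$ and $a(5\kappa-\omega)\ge n$. We choose this number so that the resulting cycle has $n$ vertices.
\end{proof}

\section{Ramsey Goodness}\label{sec:ramsey}

Throughout this section, let $H=K_{m_1,\dots,m_k}$ and
\[
\mu:=\frac{|H|}k,\qquad x:=\frac{\log k}\mu,\qquad g:=\frac{\log k}{\log(2+x)},
\]
so that $\theta(H)=m_k+g$. The upper bound follows by the usual induction on the number of parts.

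\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be large compared with $c_0$. Put $M:=m_k$ and $m:=\lceil\mu\rceil\le\min\{M,2\mu\}$. Then $n\ge c_0M$. Using $\log y\le\sqrt y$, we get
\[
\frac nm\ge\frac c2\Big(1+\frac x{\log(2+x)}\Big)\ge\sqrt{2+x}.
\]
Since $n\ge cg$, this gives $n\log(n/m)\ge(c/2)\log k$. Also $\log n\le n/(2c_0)$ and $\log(n/m)\ge1$. Hence $kn\le(n/m)^{n/c_0}$.

We show for $j=1,\dots,k$ that every graph $G$ without $C_n$ on $N=(j-1)(n-1)+m_1$ vertices has pairwise separated sets of sizes $m_1,\dots,m_j$. With~\eqref{eq:burr}, the case $j=k$ is the theorem. The case $j=1$ is trivial. For $j\ge2$ we have $n\le N\le kn$ and $N\ge jn/4$. By Theorem~\ref{thm:cycle}, one of (G1) and (G2) fails.

If an $M$-element set $S$ has $|\Gamma_G(S)|\le n-1$, then by induction $G-\Gamma_G(S)$ has pairwise separated sets of sizes $m_1,\dots,m_{j-1}$. We take $m_j$ vertices of $S$ as the last set.

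If $\alpha_m(G)>8N/n$, then $G$ has $2j$ pairwise separated $m$-element sets. The average of $m_1,\dots,m_j$ is at most $m$, so $\sum_{i\le j}\lceil m_i/m\rceil\le2j$. We can therefore take the $i$-th set from the union of $\lceil m_i/m\rceil$ of them, using each at most once.
\end{proof}

The second construction below is Erd\H{o}s's deletion argument~\cite{Er}; compare the lower bound for cliques in~\cite{KLS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to show that $n_0(H)\ge m_k$ and $n_0(H)\ge g/20$.

For the first bound, we may assume that $n:=m_k\ge3$, and we show that $C_n$ is not $H$-good. If $m_1=n$, then $(k-1)(n-1)+m_1<|H|\le R(C_n,H)$. If $m_1<n$, take the disjoint union of $k-1$ copies of $K_{n-1}$ and one $K_{m_1}$. This graph has no $C_n$. Its complement has a proper $k$-coloring in which all classes are smaller than $m_k$, and $H$ has no such coloring. So again $R(C_n,H)>(k-1)(n-1)+m_1$.

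For the second bound, let $n:=\lfloor g/20\rfloor$. By the first bound, we may assume that $n\ge\max\{3,m_k\}$. Put $t:=n/\mu$, $D:=100t^2$, and $N:=kn$. Then $1\le t\le x$, so $\log D\le9\log(2+x)$ and $D^n\le\sqrt k$. In particular, $s:=\lceil|H|/2\rceil$ is at least $2$. Note also that $s\ge N/(2t)$.

Consider the random graph on $2N$ vertices with edge probability $p:=D/(2N)$. The expected number of cycles of length at most $n$ is at most $D^n\le N/3$. The expected number of independent sets of size $s$ is at most
\[
\Big(\frac{2eN}s\,e^{-ps/4}\Big)^s\le\big(4et\,e^{-6t}\big)^s<\frac13.
\]
So some outcome has at most $N$ such cycles and no such set. By deleting $N$ vertices, we obtain an $N$-vertex graph $G$ with girth greater than $n$ and $\alpha(G)<s$.

Suppose that the complement of $G$ contains $H$. The vertices of this copy induce a subgraph of $G$ whose components have at most $m_k\le n$ vertices. This subgraph is a forest, so it has an independent set of size $s$, which is impossible. Therefore $R(C_n,H)>kn\ge(k-1)(n-1)+m_1$, and $n_0(H)\ge n+1>g/20$.
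\end{proof}

\section{Conclusion}

We have proved that $n_0(H)=O(\alpha(H)+\log\chi(H))$ for all graphs $H$, and we have found the order of $n_0(H)$ for all complete multipartite graphs.

Our constant is very large. As a result, Corollary~\ref{cor:linear} implies the exact bound $n_0(H)\le\chi(H)|H|$ conjectured in~\cite{ABS} only when $\chi(H)$ exceeds an absolute constant, a range already covered by~\cite{HHKL}. Small chromatic numbers would require an argument with good constants. The order of $n_0(H)$ for graphs that are not complete multipartite also remains to be found, since both constructions behind Theorem~\ref{thm:lower} use that all edges between the parts are present.

\begin{thebibliography}{99}

\bibitem{ABS} P.~Allen, G.~Brightwell, and J.~Skokan, \emph{Ramsey-goodness---and otherwise}, Combinatorica \textbf{33} (2013), 125--160.

\bibitem{BE} J.~A. Bondy and P.~Erd\H{o}s, \emph{Ramsey numbers for cycles in graphs}, J. Combin. Theory Ser. B \textbf{14} (1973), 46--54.

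\bibitem{BS} J.~A. Bondy and M.~Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 97--105.

\bibitem{Bu} S.~A. Burr, \emph{Ramsey numbers involving graphs with long suspended paths}, J. London Math. Soc. (2) \textbf{24} (1981), 405--413.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, \emph{A note on Hamiltonian circuits}, Discrete Math. \textbf{2} (1972), 111--113.

\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov, \emph{Hamiltonicity of expanders: optimal bounds and applications}, arXiv:2402.06603.

\bibitem{Er} P.~Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{EFRS} P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp, \emph{On cycle-complete graph Ramsey numbers}, J. Graph Theory \textbf{2} (1978), 53--64.

\bibitem{FP} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

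\bibitem{GHM} J.~Gao, Q.~Huo, and J.~Ma, \emph{A strengthening on odd cycles in graphs of given chromatic number}, SIAM J. Discrete Math. \textbf{35} (2021).

\bibitem{Gy} E.~Gy\H{o}ri, \emph{On division of graphs to connected subgraphs}, Combinatorics (Keszthely, 1976), North-Holland, 1978, 485--494.

\bibitem{HHKL} J.~Haslegrave, J.~Hyde, J.~Kim, and H.~Liu, \emph{Ramsey numbers of cycles versus general graphs}, Forum Math. Sigma \textbf{11} (2023), e10.

\bibitem{HKS} D.~Hefetz, M.~Krivelevich, and T.~Szab\'o, \emph{Hamilton cycles in highly connected and expanding graphs}, Combinatorica \textbf{29} (2009), 547--568.

\bibitem{JKS} D.~Johannsen, M.~Krivelevich, and W.~Samotij, \emph{Expanders are universal for the class of all spanning trees}, arXiv:1108.4647.

\bibitem{KLS} P.~Keevash, E.~Long, and J.~Skokan, \emph{Cycle-complete Ramsey numbers}, Int. Math. Res. Not. IMRN (2021), no.~1.

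\bibitem{Lo} L.~Lov\'asz, \emph{A homology theory for spanning trees of a graph}, Acta Math. Acad. Sci. Hungar. \textbf{30} (1977), 241--251.

\bibitem{Ni} V.~Nikiforov, \emph{The cycle-complete graph Ramsey numbers}, Combin. Probab. Comput. \textbf{14} (2005), 349--370.

\bibitem{PSp} A.~Pokrovskiy and B.~Sudakov, \emph{Ramsey goodness of paths}, J. Combin. Theory Ser. B \textbf{122} (2017), 384--390.

\bibitem{PSc} A.~Pokrovskiy and B.~Sudakov, \emph{Ramsey goodness of cycles}, SIAM J. Discrete Math. \textbf{34} (2020), 1884--1908.

\end{thebibliography}

\end{document}
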